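\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\title{\bf Nonsingular signature change in Schutz's quantum cosmology and the limits of its classical analogue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider signature change along the Bohmian histories of a Friedmann-Robertson-Walker universe quantized with Schutz's fluid clock. For any curvature, cosmological constant and equation of state $p=\alpha\rho$ with $\alpha<1$, the transition is regular precisely for time-symmetric wave packets. We find all packets whose histories are reproduced by adding a stiff fluid to the classical model. Apart from stationary states, they are Laguerre packets and exist in five models only. The Euclidean domain of each of their bounces, including that of Pedram and Jalalzadeh, ends in a curvature singularity. We then remove this singularity. Arbitrarily close to the Gaussian bounce we construct explicit packets whose histories, with probability arbitrarily close to one, have bounded curvature and a complete Euclidean domain of finite volume. In the flat model this holds for all $-1<\alpha<1$. In the closed radiation model the Euclidean domain is an analytic four-ball, although there is no cosmological constant or scalar field.
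\end{abstract}

\textit{Pacs}: 98.80.Qc, 04.60.Ds, 04.20.Dw

\section{Introduction}

Hartle and Hawking proposed that the initial singularity should be replaced by a regular, compact Euclidean region \cite{HH}. When the geometry is real, this region meets the Lorentzian one along a totally geodesic hypersurface \cite{GH}. Classical metrics which change signature were studied in Refs.~\cite{Ellis,Hayward}, and Kossowski and Kriele found the conditions for bounded curvature at the transition \cite{KK}. Exact solutions with a scalar field were given by Dereli and Tucker \cite{DT} and have recently been extended to modified gravity \cite{Hey}. Signature change also arises from quantum corrections, both in Bohmian geometrodynamics \cite{PS} and in loop quantum cosmology \cite{BB}.

Schutz's description of a perfect fluid \cite{Schutz} supplies a clock, which turns the Wheeler-DeWitt equation of a Friedmann-Robertson-Walker (FRW) universe into a Schr\"odinger-Wheeler-DeWitt (SWD) equation \cite{LR}. Its Gaussian solutions describe bounces \cite{Acacio,Alvarenga}. Batista \emph{et al.} \cite{Batista} noticed that in the flat and in the radiation models these bounces are reproduced classically by adding a repulsive stiff fluid. They conjectured that this analogue holds for every curvature and equation of state. Pedram and Jalalzadeh \cite{PJ} continued the flat Gaussian bounce to imaginary clock time. They obtained a transition from a finite Euclidean domain to a Lorentzian one, with the same classical analogue. Later work has produced a Laguerre family of exact packets for the flat model \cite{BGMP}, and has examined superpositions \cite{Mazde} and factor ordering \cite{Sahota}.

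Two problems remain. The first is to determine when the classical analogue holds. The second is that the Euclidean domain of Ref.~\cite{PJ} is finite only because it ends at a curvature singularity, so that it does not provide the regular beginning which motivates signature change.

In this paper we solve both problems for the Bohmian histories. We first extend the signature change of Ref.~\cite{PJ} to every curvature, cosmological constant and time-symmetric packet (Theorem 1). We next classify the packets that have a classical analogue (Theorem 2). In particular, the Bohmian form of the conjecture of Ref.~\cite{Batista} fails in every curved model except radiation and cosmic strings. Finally, we construct packets for which the entire signature changing spacetime is nonsingular (Theorem 3). To our knowledge, no such solutions of the SWD equation have been given before.

Section~\ref{model} sets up the quantum model and derives the three theorems in this order. Section~\ref{concl} discusses their scope.

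\section{The model}\label{model}

In units $16\pi G=\hbar=1$, Schutz's action for an FRW universe with a fluid $p=\alpha\rho$ and a cosmological constant leads to the super-Hamiltonian \cite{LR,Alvarenga}
\begin{equation}
{\cal H}=-\frac{p_a^2}{24a}-6\kappa a+2\Lambda a^3+\frac{p_T}{a^{3\alpha}},\qquad \kappa=0,\pm1 .
\end{equation}
We assume $\alpha<1$ and use $T$ as time. As in Ref.~\cite{PJ}, we put $T^2=4t^3/9$, so that
\begin{equation}\label{metric}
ds^2=-a^{6\alpha}dT^2+a^2d\sigma_\kappa^2=-t\,a^{6\alpha}dt^2+a^2d\sigma_\kappa^2 .
\end{equation}
The signature changes at the hypersurface $\Sigma=\{t=0\}$. The Euclidean domain $t<0$ is defined by analytic continuation, with $T=-i\tau$ and $\tau=\frac23|t|^{3/2}$. In both domains the Riemann tensor is determined by the sectional curvatures
\begin{equation}\label{curv}
K_1=\frac{1}{a^{1+3\alpha}}\frac{d}{dT}\Big(\frac{\dot a}{a^{3\alpha}}\Big),\qquad
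K_2=\frac{\kappa+a^{-6\alpha}\dot a^2}{a^2},
\end{equation}
where a dot means $d/dT$.

We quantize $p_a^2/a$ by symmetrizing $a^{-j_1}\hat p_a a^{-j_2}\hat p_a a^{-j_3}$, with $j_1+j_2+j_3=1$ \cite{PJ}. This gives
$-\partial_a a^{-1}\partial_a-[1-(1-j_1)(1-j_3)]a^{-3}$. Define
\begin{equation}
\nu=\frac32(1-\alpha),\qquad x=\frac{2\sqrt3}{\nu}a^\nu,\qquad l=\frac{\sqrt{(1-j_1)(1-j_3)}}{\nu}.
\end{equation}
We allow every ordering with $l\ge0$. If $\Psi$ is the Wheeler-DeWitt wave function, then $\psi=(a^{-3\alpha}da/dx)^{1/2}\Psi^*$ has the ordinary $L^2(dx)$ norm and obeys
\begin{equation}\label{swd}
i\partial_T\psi=-\frac12\psi''+\frac{l^2-\frac14}{2x^2}\psi+V\psi ,
\end{equation}
where a prime means $\partial_x$ and
\begin{equation}
V=6\kappa a^{1+3\alpha}-2\Lambda a^{3+3\alpha}=k_1x^{p_1-2}+k_2x^{p_2-2},\qquad p_1=\frac4\nu,\quad p_2=\frac6\nu .
\end{equation}
Here $k_1\propto\kappa$ and $k_2\propto\Lambda$.

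\paragraph{Wave packets and histories.}
We keep the regular boundary condition of Ref.~\cite{PJ} and write $\psi=x^{l+1/2}\phi$, $w(T)=\phi(0,T)$. Equation (\ref{swd}) becomes $\phi''+(2l+1)\phi'/x=2(V-i\partial_T)\phi$, which is solved by
\begin{equation}\label{series}
\phi=\sum_{n\ge0}\big[2{\cal I}(V-i\partial_T)\big]^n w,\qquad {\cal I}\,x^{q-2}=\frac{x^q}{q(q+2l)} .
\end{equation}
By a \emph{wave packet} we mean a nonzero square integrable solution of this form, with $w$ holomorphic in a strip around the real $T$ axis. This covers the normalizable superpositions of regular stationary states with exponentially decreasing energy amplitudes, which are dense.

Let $\mu=\min(2,p_1)$ and $N=\max(2,p_2)$. The $n$th term of (\ref{series}) consists of at most $3^n$ monomials, with degrees between $n\mu$ and $nN$. Each has at most $n$ derivatives of $w$ and a denominator of at least $\mu^{2n}(n!)^2$. Cauchy's inequalities therefore give
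\begin{equation}\label{growth}
|\phi-w|\le M\big\{\exp[M(|x|^\mu+|x|^N)]-1\big\},
\end{equation}
locally uniformly in $T$, for complex $x$ of any argument. Here and below $M$ and $c$ denote positive constants which may change from line to line. Thus $\phi$ is holomorphic in $(\log x,T)$ on the product $D$ of the complex plane and the strip.

The Bohmian histories solve $\dot x=v={\rm Im}(\psi'/\psi)$. The current vanishes at $x=0$, so the continuity equation shows that they are the level curves
\begin{equation}\label{level}
F(x,T)\equiv\int_0^x|\psi(x',T)|^2dx'=m,\qquad v=-\frac{\partial_TF}{F'} .
\end{equation}
The Born distribution makes $m$ uniform on $(0,\|\psi\|^2)$. The nodes of $\psi(\cdot,0)$ are countable, and we disregard the histories that start on them.

\paragraph{Signature change.}
Call $\psi$ \emph{time-symmetric} if $\psi(x,0)$ is real after a constant phase has been removed. Then $\psi(x,T)^*$ and $\psi(x,-T)$ solve the same equation with the same initial data. They have the same Taylor series in $T$ and hence coincide. So
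\[
F=\int_0^x\psi(x',T)\psi(x',-T)\,dx'
\]
is a real analytic function of $x$ and $T^2$. By the implicit function theorem, $a$ is a positive analytic function of $T^2=4t^3/9$ near $\Sigma$, and by (\ref{curv}) the curvatures are analytic in $T^2$ too. In particular $\partial_ta=\partial_t^2a=0$ on $\Sigma$, in agreement with Ref.~\cite{KK}.

Conversely, a history with $v\ne0$ on $\Sigma$ contains a term $t^{3/2}$ and is not smooth in $t$. If $v(\cdot,0)$ vanishes on a set of positive measure, then by analyticity it vanishes identically and $\psi/\psi^*$ is constant at $T=0$. We have obtained the following criterion.

\begin{theorem}
Let $\kappa$, $\Lambda$, $\alpha<1$ and $l\ge0$ be arbitrary. For a time-symmetric packet, the histories give metrics (\ref{metric}) that are analytic and of bounded curvature near $\Sigma$, and change signature there. For any other packet, the histories that are smooth in $t$ at $\Sigma$ have probability zero.
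\end{theorem}

To follow a history further into the Euclidean domain, put $u(x,s)=\psi(x,-is)$ and $u_\pm=u(x,\pm\tau)$, wherever the continuation exists. Equation (\ref{level}) becomes
\begin{equation}\label{G}
G(x,\tau)\equiv\int_0^xu_+u_-\,dx'=m,\qquad \partial_\tau G=\frac12\,(u_+'u_--u_+u_-') .
\end{equation}
The density $u_+u_-$ is the one used in Euclidean quantum mechanics \cite{Zambrini}, except that here it may change sign. We say that $m$ is \emph{attained} at $\tau$ if $G(x,\tau)=m$ for some $x$ such that both functions $x^{-l-1/2}u_\pm$ are positive on $[0,x]$. Such a root is unique and depends analytically on $\tau$. If $m$ is attained at every $\tau\ge0$, these roots continue the history to all $t<0$.

\paragraph{The classical analogue.}
With an additional stiff fluid, the Friedmann equation for the Hubble rate $H$ reads
\begin{equation}\label{analogue}
6H^2=\frac{C_1}{a^{3(1+\alpha)}}-\frac{6\kappa}{a^2}+2\Lambda-\frac{C_2}{a^6},
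\end{equation}
or equivalently $\frac12\dot x^2+V+6C_2/(\nu x)^2=C_1$. Suppose that a set of histories of positive probability obeys (\ref{analogue}) near $T=0$. The constants $C_1,C_2$ may have either sign and may vary from one history to another, as they do in Ref.~\cite{PJ}. The different problem of a spatially constant quantum potential was treated in Ref.~\cite{MK}.

Differentiating (\ref{analogue}) shows that $x^3(\ddot x+V')$ is constant along these histories; for a static history this is trivial. Define
\begin{equation}\label{C}
C(x,T)=x^3(\partial_Tv+vv'+V')=-x^3Q',\qquad Q=-\frac{|\psi|''}{2|\psi|}+\frac{l^2-\frac14}{2x^2},
\end{equation}
where the second expression for $C$ is the quantum Newton law. The histories depend analytically on their initial point, so
\begin{equation}\label{cons}
\partial_TC+vC'=0
\end{equation}
on an open set. Let $\tilde\phi(x,T)=\phi(x^*,T^*)^*$. Then
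\[
v=\frac1{2i}\Big(\frac{\phi'}{\phi}-\frac{\tilde\phi'}{\tilde\phi}\Big)
\]
is meromorphic on $D$, and (\ref{cons}) holds throughout $D$. We solve it in three steps.

\emph{First, $v$ has no poles.} Consider a component of the zero set of $\phi\tilde\phi$. It cannot be a plane $T={\rm const}$, because then all time derivatives of $\phi$ or $\tilde\phi$ would vanish there. Near a generic point it is therefore a graph $x=x_0(T)$. Neither function vanishes on it to an order $n\ge2$, since nothing in (\ref{swd}) could cancel the term of order $n-2$ in the second derivative. If only one of them vanishes, then
\[
v\simeq\pm\frac{1}{2i(x-x_0)},\qquad C\simeq\frac{x_0^3}{4(x-x_0)^3}.
\]
In that case $vC'$ has a pole of order five and $\partial_TC$ one of order at most four, contradicting (\ref{cons}). Hence $\phi/\tilde\phi$ has neither zeros nor poles. It equals $e^{2iS}$ with $S$ holomorphic on $D$, and $v=S'$. For real arguments we can write $\psi=Re^{iS}$ with $R$ and $S$ real analytic.

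\emph{Second, $v$ is a finite sum of powers of $x$.} Fix a real $T$ with $w(T)\ne0$ and put $y=\log x$. Choose $x_*<1$ so small that the monomials of positive degree in (\ref{series}) have total modulus below $|w|/2$ for $|x|\le x_*$. For $|x|<x_*$ we then have an absolutely convergent expansion $xv=\sum_qv_qe^{qy}$, where $q$ runs over the sums of the numbers $2,p_1,p_2$.

Take a circle of radius $L\ge1$ about any point of the line ${\rm Re}\,y=\log x_*$. On it $\log|\phi|\le Me^{NL}$ by (\ref{growth}), while the mean of $\log|\phi|$ is at least $\log(|w|/2)$ by subharmonicity. So the mean of $\big|\log|\phi|\big|$ is $O(e^{NL})$, and the same holds for $\tilde\phi$. Apply Poisson's formula to the harmonic function ${\rm Im}\,S=-\frac12\log|\phi/\tilde\phi|$. It gives $xv=\partial_yS=O(e^{NL})$ in the concentric disc of radius $L/2$, uniformly in the centre. Therefore
\[
|xv|\le M(1+|x|^{2N})
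\]
in the whole $y$ plane. For $\sigma<\log x_*$ the coefficients are given by Bohr's mean value formula,
\begin{equation}
v_q=\lim_{\Theta\to\infty}\frac1{2\Theta}\int_{-\Theta}^{\Theta}\big(xv\,e^{-qy}\big)_{y=\sigma+i\vartheta}\,d\vartheta .
\end{equation}
By Cauchy's theorem and the bound just found, this limit is the same for all real $\sigma$. Letting $\sigma\to\infty$ gives $v_q=0$ for $q>2N$.

\emph{Third, $v$ is linear in $x$.} By (\ref{level}), $v=O(x)$ near the origin. Thus $v$ contains only powers $\ge1$, and $C$ is a finite sum of positive powers. If $v$ had degree above one, the highest power in $vC'$ could not be cancelled by $\partial_TC$ unless $C\equiv0$. But then $Q$ would be independent of $x$, and $R$ would be proportional to $\sqrt xJ_l(cx)$, $\sqrt xI_l(cx)$ or $x^{l+1/2}$. None of these is square integrable.

It follows that $v=x\dot b/b$ for some $b(T)>0$, and that the histories are $x=\xi b(T)$. If $b$ is constant, the state is stationary. Otherwise we use the fact that
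\begin{equation}
C=b^3\ddot b\,\xi^4+k_1(p_1-2)b^{p_1}\xi^{p_1}+k_2(p_2-2)b^{p_2}\xi^{p_2}
\end{equation}
is independent of $T$ at fixed $\xi$. Since $p_1\ne p_2$, this requires $p_j=2$ or $4$ whenever $k_j\ne0$. The possibilities are
\begin{equation}\label{five}
\kappa=\Lambda=0;\qquad \Lambda=0,\ \alpha=\pm\tfrac13;\qquad \kappa=0,\ \alpha=0\ \mbox{or}\ -1 .
\end{equation}
In these five models $V=V_0+\frac12\omega^2x^2$, with $\omega^2$ real, and $\Omega=b^3(\ddot b+\omega^2b)$ must be constant. Equation (\ref{C}) now gives $Q=Q_0(T)-\Omega x^2/2b^4$. So $R$ is a regular, square integrable eigenfunction of a radial oscillator with spring constant $\Omega/b^4$. This requires $\Omega>0$, and we rescale $b$ to make $\Omega=1$. The eigenvalues are $Q_0=(2n+l+1)/b^2$ with $n=0,1,\dots$. The continuity and Hamilton-Jacobi equations fix the remaining time dependence:
\begin{align}
\psi&\propto b^{-1/2}\xi^{l+1/2}L_n^l(\xi^2)\exp\Big[-\frac{\xi^2}{2}+\frac{i\dot b\,x^2}{2b}-i\int(V_0+Q_0)\,dT\Big],\label{lag}\\
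\xi&=x/b,\qquad \ddot b+\omega^2b=b^{-3}.\nonumber
\end{align}
Conversely, (\ref{lag}) solves (\ref{swd}), and its histories obey (\ref{analogue}) with $C_2=\nu^2\xi^4/12>0$. These solutions are of Lewis-Riesenfeld type \cite{Lewis}. In the flat model they are the states found in Ref.~\cite{BGMP} by assuming self-similar evolution. Here self-similarity, and the restriction (\ref{five}), have been derived from the classical analogue alone.

We can now see where their Euclidean domains end. Let $\dot b(0)=0$ and $B=b^2$. The first integral $\dot b^2+\omega^2b^2+b^{-2}=2{\cal E}$ gives
\[
(dB/d\tau)^2=4(1-2{\cal E}B+\omega^2B^2).
\]
At a bounce, $B(0)$ is the smallest positive root of the right-hand side, and it is simple. Hence $B$ falls to zero at a finite $\tau_0$, with slope $-2$. There $K_2\propto-a^{-6}$ diverges. The proper distance to this point behaves as $\int(\tau_0-\tau)^{\alpha/(1-\alpha)}d\tau$ and is finite.

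\begin{theorem}
A non-stationary wave packet has the classical analogue (\ref{analogue}) with positive probability if and only if the model is one of (\ref{five}) and the packet is (\ref{lag}). The stiff fluid is then always repulsive. When $\Sigma$ is a bounce, each of these histories reaches a curvature singularity at a finite Euclidean distance.
\end{theorem}

The solution of Ref.~\cite{PJ} is the case $\kappa=\Lambda=0$, $n=0$. To remove its singularity we must therefore give up the classical analogue.

\paragraph{Nonsingular solutions.}
We set $\Lambda=0$ and treat two models together. These are the flat model (F) with $-1<\alpha<1$, and the closed radiation model (R) with $\kappa=1$, $\alpha=1/3$. In both, $V=\kappa x^2/2$. Define
\begin{equation}
\mbox{(F)}\quad z=1+s,\ \ \lambda=\tfrac12;\qquad\quad \mbox{(R)}\quad z=1-de^{-2s},\ \ \lambda=de^{-2s},
\end{equation}
where $0<d<1$, and put $\lambda_0=\lambda(0)$. For a holomorphic function $f$, let
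\begin{equation}\label{Phi}
\begin{split}
u(x,s)&=x^{l+1/2}\lambda^{(l+1)/2}e^{-\kappa x^2/2}\,\Phi(\lambda x^2,z),\\
\Phi(X,z)&=\sum_{k\ge0}\frac{X^kf^{(k)}(z)}{k!\,(l+1)_k},
\end{split}
\end{equation}
where $(l+1)_k\ge k!$ is the Pochhammer symbol. Since $X\Phi_{XX}+(l+1)\Phi_X=\Phi_z$ and $dz/ds=2\lambda$, the function $\psi(x,T)=u(x,iT)$ solves (\ref{swd}). The passage from (F) to (R) is a form of Niederer's transformation \cite{Niederer}.

The choice $f=z^{-l-1}$ gives the Gaussian bounce $\psi_G$, with $\Phi=z^{-l-1}e^{-X/z}$ and histories $x\propto|z|$. In (F) this is the packet of Ref.~\cite{PJ}, whose width can be changed by the scaling $x\to cx$, $T\to c^2T$. In (R) it is the Gaussian bounce of Refs.~\cite{Acacio,Batista}, written for general $l$, with expansion ratio $(1+d)/(1-d)$. Its singularity lies at $z=0$. We replace it by
\begin{equation}\label{f}
\boxed{\ f(z)=\frac{1}{r^{l+1}}\Big(\frac{2r}{r+z}\Big)^{\beta}\Big(1+\frac{\epsilon}{r}\Big),\qquad r=\sqrt{z^2+\delta^2},\quad 0<\delta\le\epsilon .\ }
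\end{equation}
The cuts run from $\pm i\delta$ to $\pm i\infty$, so $f$ is analytic and positive on the whole real axis. In (R) we take $\beta=l+1$. In (F) we take
\begin{equation}\label{gamma}
\beta=(l+1)(1+\nu\gamma),\qquad 3\alpha\gamma\le1<3(1+\alpha)\gamma .
\end{equation}
Such a $\gamma>0$ exists for every $-1<\alpha<1$.

Fix $0<\eta<1$ and $m_0=(1-\eta/2)\|\psi_G\|^2$. We show that, for suitable $\epsilon$ and $\delta$, all histories with $0<m\le m_0$ are nonsingular. The parameters are chosen in the following order: $\epsilon$, an auxiliary number $z_1$, and $\delta$.

\emph{(i) The Lorentzian domain.} For ${\rm Re}\,z>0$ and $|z|>2\epsilon$ we have
\[
f=z^{-l-1}\Big(1+\sum_{n\ge1}h_nz^{-n}\Big).
\]
The bracket is holomorphic in $1/z$ and uniformly bounded for $|1/z|\le1/(2\epsilon)$. Thus $|h_n|\le M(2\epsilon)^n$ for all $0\le\delta\le\epsilon$. Kummer's transformation, applied to each power of $z$, gives
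\begin{equation}\label{P}
\begin{split}
\Phi&=z^{-l-1}e^{-X/z}\big[1+P(X/z^2,1/z)\big],\\
P(Y,\zeta)&=\sum_{n\ge1}h_n\sum_{k=0}^n\binom nk\frac{(-Y)^k\zeta^{n-k}}{(l+1)_k}.
\end{split}
\end{equation}
Using $\binom nk\le2^n$, we find
\begin{equation}\label{Pbound}
|P|\le8ML\epsilon\,e^{|Y|/L}\qquad\mbox{for}\quad|\zeta|\le L\le\frac1{8\epsilon}.
\end{equation}
For real $T$, ${\rm Re}\,z$ is bounded away from zero. With $\xi=x/|z|$ we have $|X/z^2|=\lambda_0\xi^2$ and
\begin{equation}\label{born}
|\psi|^2dx=\lambda_0^{l+1}\xi^{2l+1}e^{-(1-\kappa d^2)\xi^2}|1+P|^2d\xi .
\end{equation}
Fix $L>\sup_T|z|^{-1}$ with $2\lambda_0/L<1-\kappa d^2$. Equations (\ref{Pbound}) and (\ref{born}) show that $\psi$ is a time-symmetric wave packet and that $\|\psi-\psi_G\|=O(\epsilon)$, uniformly in $T$ and $\delta$.

For small $\epsilon$, the histories with $m\le m_0$ stay in a fixed bounded interval of $\xi$ on which $|P|\le1/2$. So they exist for all real $T$, with $\xi(T)$ positive and analytic. In (R), $\xi(T)$ is periodic. In (F) the arguments $X/z^2=\xi^2z^*/2z$ and $1/z$ are analytic in $1/T$ at infinity. Hence so is $\xi(T)$, and its limit is positive. This gives the classical law $a\propto T^{1/\nu}$ at late times, and
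\[
K_{1,2}=O\big(T^{-2(1+\alpha)/(1-\alpha)}\big).
\]
In both models the curvature is bounded, $a$ is bounded away from zero, and $\int^\infty a^{3\alpha}dT=\infty$. The last two facts imply that timelike and null geodesics are future complete.

\emph{(ii) The Euclidean domain for $\delta=0$.} Let subscripts $\pm$ denote evaluation at $s=\pm\tau$. As $\tau$ grows, $z_-$ decreases to $-\infty$, while $z_+\ge z(0)>0$. For $\delta=0$ and $z>0$,
\begin{equation}
\Phi=z^{-l-1}e^{-X/z}\Big[1+\frac\epsilon z-\frac{\epsilon X}{(l+1)z^2}\Big].
\end{equation}
Thus $u$ has a single node, at
\[
x_1(s)^2=\frac{(l+1)z(z+\epsilon)}{\epsilon\lambda},
\]
and $x_1$ increases with $s$. As long as $z_->0$, both $u_\pm$ are positive below $x_1(-\tau)$. At that point $u_-=0$, $u_-'<0$ and $u_+\ge0$. So (\ref{G}) gives
\begin{equation}
\frac{d}{d\tau}G\big(x_1(-\tau),\tau\big)=-\frac12u_+u_-'\ge0 .
\end{equation}
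Every $m<m_*=G(x_1(0),0)$ is therefore attained while $z_->0$. As $\epsilon\to0$, we have $x_1(0)\to\infty$ and $m_*\to\|\psi_G\|^2$. We now fix $\epsilon$ small enough for (i) and such that $m_*>m_0$.

\emph{(iii) Passing the former singularity.} For real $z$, the branch points are at distance $r$. On the complex disc of radius $r/4$ about $z$, the modulus of $r$ changes by a factor between $3/4$ and $5/4$. Since $d\log(r+z)/dz=1/r$, the function $\log(r+z)$ changes by at most $1/3$. Hence $|f|\le Mf(z)$ on this disc, with $M$ independent of $z$, $\epsilon$ and $\delta$. Cauchy's inequalities in (\ref{Phi}) give a constant $\theta>0$, equally independent, such that
\begin{equation}\label{near}
\Big|\frac{\Phi(X,z)}{f(z)}-1\Big|\le M\big(e^{4|X|/r}-1\big)\le\frac12\qquad\mbox{for}\quad|X|\le\theta r .
\end{equation}

Let $0<z_1<\min(1/4,z(0))$ and $\delta\le z_1$, and consider the times with $z_-\le z_1$. Put
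\[
x_2^2=\theta(1-\kappa d)\,\frac{r_-}{\lambda_-}.
\]
Then (\ref{near}) applies to $u_-$ on $[0,x_2]$. It also applies to $u_+$. In (F) this follows from $r_-\le r_+$. In (R) we have $r_-\le1-z_-=\lambda_-$, so that $\lambda_+x_2^2\le x_2^2\le\theta(1-d)\le\theta r_+$. In particular, $e^{-\kappa x^2}\ge e^{-\theta}$ on $[0,x_2]$.

In both models $\lambda_+\lambda_-=\lambda_0^2$, $f(z_+)\ge r_+^{-l-1}$ and $\lambda_-r_+\le2(2+r_-)$. Consequently
\begin{equation}\label{key}
\begin{split}
G(x_2,\tau)&\ge c\,x_2^{2l+2}f(z_+)f(z_-)\\
&\ge\frac{c}{(2+r_-)^{l+1}}\Big(\frac{2r_-}{r_-+z_-}\Big)^\beta\Big(1+\frac\epsilon{r_-}\Big),
\end{split}
\end{equation}
with $c$ independent of $\tau$, $\delta$ and $z_1$.

If $|z_-|\le z_1$, then $r_-\le2z_1$ and the right-hand side is at least $c\epsilon/z_1$. We fix $z_1$ so that this exceeds $m_0$. If $z_-\le-z_1$, then $r_-\ge z_1$ and
\[
\frac{2r_-}{r_-+z_-}=\frac{2r_-(r_--z_-)}{\delta^2}\ge\frac{2r_-^2}{\delta^2}.
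\]
Since $2\beta\ge l+1$, the right-hand side of (\ref{key}) is now at least $c(z_1)\delta^{-2\beta}$. This exceeds $m_0$ for small $\delta$. Thus every $m\le m_0$ is attained whenever $z_-\le z_1$.

The remaining times, for which $z_-\ge z_1$, form a compact interval. Choose $m_1\in(m_0,m_*)$, and let $x_3(\tau)$ be the root found in (ii) for $m_1$. As $\delta\to0$, $f$ converges uniformly in a complex neighbourhood of the relevant positive values of $z$. So both functions $\Phi_\pm$ converge uniformly on the compact set $0\le x\le x_3(\tau)$. For small $\delta$ they remain positive there, and $G(x_3,\tau)>m_0$. We fix such a $\delta$. Every $0<m\le m_0$ is now attained at every $\tau\ge0$.

\emph{(iv) The end of the Euclidean domain.} For large real $|z|$ we have $f=|z|^qg(1/z)$, with $g$ holomorphic at the origin and $g(0)>0$. The exponent is $q=-l-1$ for $z>0$ and $q=2\beta-l-1$ for $z<0$. Moreover,
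\[
f^{(k)}=|z|^qz^{-k}\,\partial_\sigma^k\Big[(1+\sigma)^q\,g\Big(\frac{1/z}{1+\sigma}\Big)\Big]_{\sigma=0},
\]
and the last factor is bounded by $M2^kk!$ for small complex $1/z$. It follows from (\ref{Phi}) that
\begin{equation}\label{asym}
\Phi=|z|^qA(X/z,1/z).
\end{equation}
Here and below, $A$ denotes a function that is analytic and positive near $(0,0)$. The small roots obtained from (\ref{asym}) lie where $\Phi_\pm>0$. By uniqueness, they are the histories constructed above.

In (F), $z_\pm=1\pm\tau$. Equations (\ref{gamma}) and (\ref{asym}) give
\[
G=(x\tau^{\nu\gamma})^{2l+2}A(x^2/\tau,1/\tau).
\]
Solving $G=m$ for $x\tau^{\nu\gamma}$ by the implicit function theorem, we obtain
\begin{equation}
a=\tau^{-\gamma}A\big(\tau^{-1},\tau^{-1-2\nu\gamma}\big).
\end{equation}
This expression may be differentiated, so $K_{1,2}=O(\tau^{6\alpha\gamma-2})$. By (\ref{gamma}) the curvature is bounded, and
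\begin{equation}
\int^\infty a^{3\alpha}d\tau=\infty,\qquad \int^\infty a^{3+3\alpha}d\tau<\infty .
\end{equation}
The Euclidean domain is therefore complete, and its volume is finite when the spatial sections are tori. For $\alpha>0$ and $\gamma=1/(3\alpha)$, it is asymptotic to a cusp of constant negative curvature.

In (R), put $\varrho=e^{-\tau}$. The quantities $z_+=1-d\varrho^2$, $\lambda_+=d\varrho^2$, $1/z_-=\varrho^2/(\varrho^2-d)$ and $\lambda_-/z_-=d/(\varrho^2-d)$ are all analytic in $\varrho^2$. Since $q=l+1$ for $z<0$, we get
\[
G=(x/\varrho)^{2l+2}A(x^2,\varrho^2).
\]
Solving $G=m$ gives $a^2=\varrho^2W(\varrho^2)$, with $W$ positive and analytic at $\varrho=0$. For radiation $\tau$ is conformal time, and hence
\begin{equation}\label{ball}
ds^2=a^2(d\tau^2+d\sigma_1^2)=W(\varrho^2)\,(d\varrho^2+\varrho^2d\sigma_1^2),\qquad 0\le\varrho\le1 .
\end{equation}
This is the flat metric of the unit four-ball multiplied by a positive analytic function. It is regular at the centre for every $m\le m_0$, and has no conical defect.

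The histories with $m\le m_0$ have probability $m_0/\|\psi\|^2$, which is at least $1-\eta$ for small $\epsilon$. Together with Theorem 1, which covers a neighbourhood of $\Sigma$, this proves our main result.

\begin{theorem}
Let $\Lambda=0$ and $l\ge0$, and let either $\kappa=0$, $-1<\alpha<1$, or $\kappa=1$, $\alpha=1/3$. For every Gaussian bounce $\psi_G$ and every $\eta>0$ there is a wave packet of the form (\ref{Phi}), (\ref{f}) with $\|\psi-\psi_G\|\le\eta\|\psi_G\|$ whose histories have the following properties with probability at least $1-\eta$.
\begin{enumerate}
\item The metric (\ref{metric}) is analytic for all real $t$, changes signature at $t=0$, and has bounded curvatures $K_1$ and $K_2$.
\item The Lorentzian domain is future timelike and null geodesically complete. In the flat case it follows the classical expansion law at late times.
\item In the flat case the Euclidean domain is complete and has finite volume per unit comoving volume. In the closed case it is completed by one point to the compact analytic four-ball (\ref{ball}).
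\end{enumerate}
\end{theorem}

There is no such result for $\kappa=-1$, for a purely geometrical reason. A complete Euclidean domain of finite volume requires arbitrarily small values of $a$, whereas (\ref{curv}) gives $K_2\le-1/a^2$ there.

\section{Conclusions}\label{concl}

We have studied the Bohmian histories of Schutz's FRW quantum cosmology on both sides of a signature changing hypersurface. A regular transition needs only time symmetry of the packet, whatever the curvature and cosmological constant. The stiff fluid analogue is much more special. It singles out the Laguerre packets in five models, and their bounces move the singularity into the Euclidean domain without removing it. A change of the Gaussian packet that is arbitrarily small in norm does remove it. The flat universe then emerges from a complete Euclidean end of finite volume. The closed radiation universe emerges from a regular cap with the no-boundary topology.

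These statements have some limits. As in Ref.~\cite{PJ}, the Euclidean metric is defined by analytic continuation, and probabilities are those of the Born rule on $\Sigma$. The continued wave function is used pointwise and need not remain normalizable. The curvature bound in Theorem 3 depends on the history and on $\eta$. Theorem 2 concerns histories, while Ref.~\cite{Batista} worked with $\langle a\rangle$. The two are proportional for the packets (\ref{lag}), but we have not excluded that $\langle a\rangle$ alone obeys (\ref{analogue}) for some other packet. It also remains open whether probability one can be reached in Theorem 3, and whether closed models with other fluids admit regular caps with positive probability.

\begin{thebibliography}{99}
\bibitem{HH} J. B. Hartle and S. W. Hawking, Phys. Rev. D {\bf 28}, 2960 (1983).
\bibitem{GH} G. W. Gibbons and J. B. Hartle, Phys. Rev. D {\bf 42}, 2458 (1990).
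\bibitem{Ellis} G. Ellis, A. Sumeruk, D. Coule and C. Hellaby, Class. Quantum Grav. {\bf 9}, 1535 (1992).
\bibitem{Hayward} S. A. Hayward, Class. Quantum Grav. {\bf 9}, 1851 (1992).
\bibitem{KK} M. Kossowski and M. Kriele, Class. Quantum Grav. {\bf 10}, 1157 (1993); {\bf 10}, 2363 (1993).
\bibitem{DT} T. Dereli and R. W. Tucker, Class. Quantum Grav. {\bf 10}, 365 (1993).
\bibitem{Hey} S. D. Hazinedar and Y. Heydarzade, arXiv:2603.08410; Y. Heydarzade, arXiv:2609.08964.
\bibitem{PS} N. Pinto-Neto and E. S. Santini, Phys. Rev. D {\bf 59}, 123517 (1999).
\bibitem{BB} M. Bojowald and S. Brahma, Phys. Rev. Lett. {\bf 121}, 201301 (2018).
\bibitem{Schutz} B. F. Schutz, Phys. Rev. D {\bf 2}, 2762 (1970); {\bf 4}, 3559 (1971).
\bibitem{LR} V. G. Lapchinskii and V. A. Rubakov, Theor. Math. Phys. {\bf 33}, 1076 (1977).
\bibitem{Acacio} J. Acacio de Barros, N. Pinto-Neto and M. A. Sagioro-Leal, Phys. Lett. A {\bf 241}, 229 (1998).
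\bibitem{Alvarenga} F. G. Alvarenga, J. C. Fabris, N. A. Lemos and G. A. Monerat, Gen. Rel. Grav. {\bf 34}, 651 (2002).
\bibitem{Batista} A. B. Batista, J. C. Fabris, S. V. B. Gon\c{c}alves and J. Tossa, Phys. Rev. D {\bf 65}, 063519 (2002), gr-qc/0108053.
\bibitem{PJ} P. Pedram and S. Jalalzadeh, Phys. Rev. D {\bf 77}, 123529 (2008), arXiv:0805.4099.
\bibitem{BGMP} H. Bergeron, J.-P. Gazeau, P. Ma{\l}kiewicz and P. Peter, arXiv:2310.16868.
\bibitem{Mazde} K. Mazde, L. Mickel and P. Peter, arXiv:2508.06231.
\bibitem{Sahota} H. S. Sahota, arXiv:2310.09905.
\bibitem{Zambrini} J. C. Zambrini, Phys. Rev. A {\bf 35}, 3631 (1987).
\bibitem{MK} A. J. Makowski and S. Konkel, Phys. Rev. A {\bf 58}, 4975 (1998); A. Mostafazadeh, quant-ph/9909092.
\bibitem{Lewis} H. R. Lewis and W. B. Riesenfeld, J. Math. Phys. {\bf 10}, 1458 (1969).
\bibitem{Niederer} U. Niederer, Helv. Phys. Acta {\bf 46}, 191 (1973).
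\end{thebibliography}

\end{document}
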